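# High-order and analytic regularity of three-dimensional density patches with arbitrary jump or vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $W^{k+2,p}$, $C^\infty$, Gevrey and analytic regularity of a density patch persist under the three-dimensional inhomogeneous Navier–Stokes flow. The two densities are arbitrary, and either may vanish. The result holds throughout the lifespan of the solution, which is infinite for small critical velocities. For global solutions of finite energy, the bounds are uniform in time and the patch converges, up to translation, to a domain of the same regularity. For rough initial velocities, we show that the patch neither gains nor loses regularity between positive times.

## 1. Introduction

Consider on $\mathbb R^3$
$$\rho_t+u\cdot\nabla\rho=0,\qquad \rho\dot u-\Delta u+\nabla P=0,\qquad \operatorname{div}u=0,\tag{1}$$
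where $\dot u=u_t+u\cdot\nabla u$. The initial density is
$$\rho_0=\rho_{\rm in}\mathbf 1_{\Omega_0}+\rho_{\rm out}\mathbf 1_{\Omega_0^c},\qquad \rho_{\rm in},\rho_{\rm out}\ge0\text{ not both zero}.$$
Let $\psi_t$ be the flow of $u$ and $\Omega(t)=\psi_t(\Omega_0)$. Lions [Li, p. 34] asked whether the regularity of $\Omega_0$ persists when $\rho_0=\mathbf 1_{\Omega_0}$.

### Previous results

* **High order, three dimensions.** Liao and Liu [LL] propagated $W^{k+2,p}$ regularity for $p>3$. They require a small density jump and a small critical velocity, and their bounds are towers of $k+1$ exponentials in time. To my knowledge this is the best high-order result in three dimensions. Danchin and Zhang [DZ] treated $C^{1,\alpha}$ patches with a small jump.
* **Two dimensions, positive densities.** Liao and Zhang [LZ] propagated $W^{k+2,p}$ regularity for any jump. See Gancedo and García-Juárez [GG] for low-order classes.
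* **Vacuum.** Danchin and Mucha [DM2], and Prange and Tan [PT] in the whole space, propagated $C^{1,\alpha}$ regularity, with $\alpha<1/2$ in three dimensions. In two dimensions, Škondrić and Violini [SV] treated Lipschitz and $C^{1,\alpha}$ patches at critical velocity regularity and obtained a limiting domain. I know of no arbitrary-order result with vacuum.
* **Global existence.** For bounded nonnegative densities this is known when $u_0$ is small in $\dot H^{1/2}$ [HSWZ]. See also [HSWZZ], and [HPZ] for small jumps.

### Setting

As in [LL], a bounded open set is *of class* $W^{k+2,p}$ if it equals $\{g<0\}$, where $g\in W^{k+2,p}_{\rm loc}$ and $\nabla g\neq0$ on $\{g=0\}$. By the trace and inverse function theorems, this means that it lies on one side of a compact surface with charts of class $W^{k+2-1/p,p}$. We write $G^\kappa$, $\kappa\ge1$, for the Gevrey classes, so $G^1$ means real-analytic.

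Fix $2\le r<3<p<\infty$ and $0<s<1$. Put $r^*=3r/(3-r)$, $\gamma=s/2-1$, and
$$Y=L^r\cap L^p,\qquad V=\{w\in L^{r^*}:\nabla w\in Y\},\qquad V^2=\{w\in V:\nabla w\in V\},$$
with $\|w\|_V=\|\nabla w\|_Y$. Initial velocities are taken in
$$D^s=\Big\{w\in L^r+L^{r^*}:\ \|w\|_{D^s}=\sup_{0<|h|\le1}|h|^{-s}\|w(\cdot+h)-w\|_Y<\infty\Big\}.$$
This space contains $V$ and $W^{s,r}\cap W^{s,p}$. For functions from $(0,T]$ to a Banach space $E$, set
$$\|f\|_{\mathcal C^\sigma_\beta E}=\sup_{0<\tau\le T}\tau^{-\beta}\|f(\tau\,\cdot)\|_{C^\sigma([1/2,1];E)}.$$

A *regular solution* on $[0,T]$ is a solution of (1) with $u\in L^1(0,T;V^2)$ and $\rho(t)=\rho_0\circ\psi_t^{-1}$, whose Lagrangian velocity $v(t)=u(t)\circ\psi_t$ satisfies
$$v\in\mathcal C^{3/4}_{\gamma+1/2}V,\qquad \nabla^2v,\ \sqrt{\rho_0}\,v_t\in\mathcal C^{1/4}_\gamma Y,\qquad \lim_{t\to0}\|\sqrt{\rho_0}(v(t)-u_0)\|_Y=0 .$$

### Results

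**Theorem 1 (solutions).** Let $\Omega_0$ be of class $W^{2,p}$ and let $u_0\in D^s$ be divergence-free. There is a unique maximal regular solution, defined on an interval $[0,T^*)$. Moreover $T^*=\infty$ in each of the following cases.

(a) $r=2$ and $\max(\rho_{\rm in},\rho_{\rm out})\|u_0\|_{\dot B^{1/2}_{2,\infty}}\le c_0$, where $c_0$ is an absolute constant.

(b) $\rho_{\rm out}=1$, $s>3/r-1$, and $|\rho_{\rm in}-1|+\|u_0\|_{\dot B^{3/r-1}_{r,\ell}}\le c(r,p)$, where $\ell=2r/(3r-3)$.

The next two theorems concern this solution and assume no smallness.

**Theorem 2 (main theorem).**

(i) Let $k\ge1$ and let $\Omega_0$ be of class $W^{k+2,p}$. Let $X_1,\dots,X_m\in W^{k+1,p}_{\rm loc}$ be tangent to $\partial\Omega_0$ and span its tangent planes. Suppose that, for some $\delta\in(0,1)$,
$$\partial_{X_{i_1}}\cdots\partial_{X_{i_j}}u_0\in W^{\delta,p}\text{ near }\partial\Omega_0\qquad(1\le j\le k),\tag{2}$$
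where $\partial_X=X\cdot\nabla$. Then $\Omega(t)$ is of class $W^{k+2,p}$ for all $t<T^*$.

(ii) If $\partial\Omega_0$ is $C^\infty$ (respectively $G^\kappa$), and $u_0$ is of the same class near $\partial\Omega_0$, then $\partial\Omega(t)$ is of that class for all $t<T^*$.

(iii) Suppose also that $r=2$, $\sqrt{\rho_0}u_0\in L^2$ and $T^*=\infty$. Then $\psi_t-\psi_t(0)$ converges in $W^{2,p}_{\rm loc}$ to a volume-preserving diffeomorphism $\psi_\infty$ as $t\to\infty$. In case (i), the restrictions to $\partial\Omega_0$ are bounded and convergent in $W^{k+2-1/p,p}$. In case (ii), they converge in $C^\infty$, and any Gevrey bounds are uniform in time. In particular $\psi_\infty(\Omega_0)$ is of the same class as $\Omega_0$.

**Theorem 3 (no gain and no loss).** Assume only the hypotheses of the first sentence of Theorem 1. If $\Omega(t_0)$ is of class $W^{k+2,p}$, $C^\infty$ or $G^\kappa$ for one $t_0\in(0,T^*)$, then so is $\Omega(t)$ for every $t\in(0,T^*)$, earlier or later.

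### What is new

The new points are arbitrary jumps in three dimensions, vacuum on either side (including Lions' case $\rho_0=\mathbf 1_{\Omega_0}$), the Gevrey and analytic classes, uniform bounds of every order, and Theorem 3. I do not claim the smallness conditions in Theorem 1 as new.

All data of [LL] are covered. There $u_0\in W^{1,p}\cap L^3$ is small in $\dot B^{3/p_1-1}_{p_1,\ell}$, with $1<p_1<3$ and $1<\ell<2p_1/(3p_1-3)$.

* If $p_1\le2$, this space embeds in $\dot B^{1/2}_{2,\infty}$. Case (a) applies with $s=1/2$, for any densities.
* If $p_1>2$, case (b) applies with $r=3\ell/(3\ell-2)\in(p_1,3)$ and $s=3/p_1-1$. Here the small jump is still used, but only for global existence.

Their conormal hypothesis, imposed on all of $\mathbb R^3$, implies (2).

### Method

Tangential vector fields were introduced into patch problems by Chemin [Ch]. We generate their derivatives by relabelling particles, an idea of Ebin and Marsden [EM], in a Lagrangian formulation as in [DM1]. Time analyticity comes from the scaling trick of Masuda [Ma] and Angenent [An]. The two main ingredients are an $L^p$ resolvent estimate that allows vacuum (Section 3) and the closed system (13) in time and the relabelling parameter (Section 5).

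## 2. Tools

Products of complex vectors are bilinear. A *test field* is a divergence-free element of $C_c^\infty$. We write $\langle f\rangle_B=(|B|^{-1}\int_B|f|^2)^{1/2}$.

**Function spaces.** The space $V\subset L^\infty$ is a Banach algebra, and it multiplies $Y$ and $D^s$. Smooth homogeneous Fourier multipliers of degree $0$ are bounded on $Y$ and $V$. Those of degree $-1$ map $Y$ to $V$. Also $Y\subset L^3$, and the Hardy–Littlewood–Sobolev inequality gives
$$\|\nabla\Delta^{-1}(fg)\|_Y\lesssim\|f\|_Y\|g\|_{L^3}.\tag{3}$$

Let $\mathcal G$ be the group of diffeomorphisms $\eta$ with $\nabla\eta-I\in V$. A subset is *bounded* if $\|\nabla\eta-I\|_V+\|(\nabla\eta)^{-1}\|_\infty$ is bounded on it. Composition with $\eta^{\pm1}$ is bounded on $Y,V,V^2,D^s$, uniformly on bounded sets. By Gronwall's lemma, $\{\psi_t\}_{t<T}$ is bounded if $\int_0^T\|\nabla^2u\|_Y<\infty$.

The assertions about $D^s$ hold because, by mollification, its norm is equivalent to
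$$\sup_{0<\tau\le1}\tau^{-s}\inf_{w=w_1+w_2}(\|w_1\|_Y+\tau\|w_2\|_V).$$

**Piola transform.** For a matrix $M$ put
$$J=\det M,\qquad a=JM^{-T},\qquad N=M/J,\qquad G=JM^{-1}M^{-T}.$$
If $M=\nabla\eta$, even with $\eta$ complex, then $\operatorname{div}a=0$ and $\operatorname{div}w=a:\nabla(Nw)$. For an orientation-preserving diffeomorphism $\eta$, the field $w$ is divergence-free exactly when $(Nw)\circ\eta^{-1}$ is, and
$$\int\nabla(v\circ\eta^{-1}):\nabla(\varphi\circ\eta^{-1})=\int\nabla v\,G:\nabla\varphi .$$

Besides classical facts about the Stokes system, we use two cited results.

**(CM)** [CM, §3]. Fix a ball $B$. The regularized Poincaré operator based on $B$ is bounded from $H^j(U)$ to $H^{j+1}(U)$, $j\ge0$, for every bounded convex domain $U\supset\overline B$. It commutes with restriction between such domains. It sends a divergence-free $w$ to a field $A$ with $\operatorname{curl}A=w$.

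**(S)** [Sh, §4.2], after Caffarelli and Peral [CP]. Given $2<q<\infty$ and $K$, there is $\varepsilon_0>0$ with the following property. Let $F\in L^2(4B_0)$ and $f\in L^q(4B_0)$. Suppose that for each ball $B\subset2B_0$ of radius at most one tenth that of $B_0$, we have $|F|\le |F_B|+|R_B|$ on $2B$, with
$$\sup_{2B}|R_B|\le K(\langle F\rangle_{4B}+\langle f\rangle_{4B}),\qquad \langle F_B\rangle_{2B}\le\varepsilon_0\langle F\rangle_{4B}+K\langle f\rangle_{4B}.$$
Then $\|F\|_{L^q(B_0)}\le C(q,K,|B_0|)\,(\|F\|_{L^2(4B_0)}+\|f\|_{L^q(4B_0)})$.

## 3. A resolvent estimate allowing vacuum

Let $z\in\Sigma=\{z\ne0:|\arg z|\le3\pi/4\}$ and $\mu=|z|^{1/2}$. For a density $\rho\ge0$ define
$$\Lambda w=(\mu\sqrt\rho\,w,\nabla w),\qquad \mathfrak a(w,\varphi)=\int z\rho\,w\cdot\varphi+\nabla w:\nabla\varphi .$$
Then $|\mathfrak a(w,\bar w)|\ge c\|\Lambda w\|_2^2$.

**Lemma 4.** Let $\rho\ge0$ be constant on each side of a plane. Let $w\in H^1(4B)$ be divergence-free, with $\mathfrak a(w,\varphi)=0$ for all test fields in $4B$. Then $\sup_{2B}|\Lambda w|\le C\langle\Lambda w\rangle_{4B}$, with $C$ absolute.

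*Proof.* Where $\rho\equiv0$, this is the interior Stokes estimate. Put $Q_R=(-R,R)^3$. By covering, scaling and absorbing a constant into $z$, we may assume
$$\rho=\rho_+=1\ \ (x_3>0),\qquad \rho=\rho_-\in[0,1]\ \ (x_3<0),\qquad\|\Lambda w\|_{L^2(Q_1)}=1,$$
and must bound $\Lambda w$ on $Q_{1/2}$. We have $z\rho w-\Delta w+\nabla q=0$, with $w\in H^2_{\rm loc}$ and $q\in H^1_{\rm loc}$.

If $\mu\le1$, Poincaré's inequality gives $\mu\|w\|_{H^1}\lesssim1$. So $\|z\rho w\|_6\lesssim1$, and interior Stokes estimates finish the proof. Assume now $\mu\ge1$, so that $\|w\|_{H^1(Q_1)}\lesssim1$.

*Tangential derivatives.* Apply (CM) on $Q_1$ and on its upper half, with base ball in the upper half. Since $\rho_-\le\rho_+$, we get $w=\operatorname{curl}A$ with
$$\|A\|_{H^2}+\mu\|\sqrt\rho\,\nabla A\|_2\lesssim1 .$$
Let $D$ be a tangential difference quotient and $\chi$ a cutoff. The field $Dw$ solves the same equation. Test it against the conjugate of $\varphi=\operatorname{curl}(\chi^4DA)$. Since $\Lambda\varphi=\chi^4\Lambda Dw+\chi^2e$ with $\|e\|_2\lesssim1$, we obtain $\|\chi^2\Lambda Dw\|_2\lesssim1$. Iteration gives
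$$\|\Lambda\partial'^\alpha w\|_{L^2(Q_{3/4})}\le C_\alpha,\tag{4}$$
where primes denote tangential variables and components.

*Pressure.* Let $Q^\pm$ be the two halves of $Q_{3/4}$ and put $\omega_\pm=(z\rho_\pm)^{1/2}$. Nečas' inequality and (4) give $\|\partial'^\alpha\nabla'q\|_{L^2(Q^\pm)}\lesssim1+|\omega_\pm|$. The same bound holds for $\partial'^\alpha\partial_3q$, because
$$\partial_3q=\Delta'w_3-\partial_3\operatorname{div}'w'-z\rho w_3 .$$
On each half cube, $\|g\|_\infty\lesssim\sum_{|\alpha|\le2}\|\partial'^\alpha(g,\partial_3g)\|_2$. Using also $\partial_3w_3=-\operatorname{div}'w'$, we find on $Q^\pm$
$$|\partial'^\alpha w|+|\partial_3w_3|+|\omega_\pm w_3|\lesssim1,\qquad|\nabla'q|\lesssim1+|\omega_\pm| .$$

*The remaining components.* Fix $x'$ and let $y(x_3)=w'(x',x_3)$, a $C^1$ function. Write $\omega=\omega_\pm$ on the two sides. Then $\partial_3^2y=\omega^2y+g$ with $|g|\lesssim1+|\omega|$. By (4), $\|\omega y\|_{L^2}+\|\partial_3y\|_{L^2}\lesssim1$.

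On each side, $\xi^\pm=\partial_3y\pm\omega y$ satisfy $\partial_3\xi^\pm=\pm\omega\xi^\pm+g$. Since $\operatorname{Re}\omega\ge c|\omega|$, an $O(1)$ bound propagates leftwards for $\xi^+$ and rightwards for $\xi^-$. The $L^2$ bound supplies starting points in $(1/2,3/4)$ and $(-3/4,-1/2)$. Thus $\xi^+$ is bounded on $[0,1/2]$ and $\xi^-$ on $[-1/2,0]$.

Subtracting their values at $0$ bounds $(\omega_++\omega_-)y(0)$. Since $|\omega_++\omega_-|=|\omega_+|+|\omega_-|$, both $\omega_\pm y(0)$ and $\partial_3y(0)$ are bounded. Now propagate $\xi^-$ rightwards and $\xi^+$ leftwards from $0$. This bounds $\omega y$ and $\partial_3y$ on $[-1/2,1/2]$. ∎

**Proposition 5.** Let $\rho=\rho_{\rm in}\mathbf 1_\Omega+\rho_{\rm out}\mathbf 1_{\Omega^c}$, with $\Omega$ of class $W^{2,p}$. Let $z\in\Sigma$, $|z|\ge1$ and $H\in Y$. There is exactly one divergence-free $w\in V$ with $\Lambda w\in Y$ and
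$$\mathfrak a(w,\varphi)=\int H\cdot\Lambda\varphi\quad\text{for all test fields }\varphi .$$
It satisfies $\|\Lambda w\|_Y\le C\|H\|_Y$. The constant is independent of $z$, and is uniform for $\Omega=\eta(\Omega_0)$ with $\eta$ in a bounded subset of $\mathcal G$.

*Proof. Step 1: the case $r=2$.* Lax–Milgram gives a solution with $\|w\|_6+\|\Lambda w\|_2\lesssim\|H\|_2$. We claim that, for some $R_0>0$ and all $x$,
$$\|\Lambda w\|_{L^p(B(x,R_0))}\lesssim\|H\|_{L^p(B(x,1))}+\|\Lambda w\|_{L^2(B(x,1))}+\|w\|_{L^2(B(x,1))},\tag{5}$$
without the last term if $\operatorname{dist}(x,\partial\Omega)>1$. Summing over a lattice and using $\ell^2\subset\ell^p$ then gives the estimate.

Suppose first that the interface is flat or absent in $4B_0$, and that the equation holds there with datum $\tilde H$, where $|\tilde H|\le\varepsilon|\Lambda w|+f$. On a small ball $4B$, let $w_B$ solve the same equation with zero boundary values. Then $\langle\Lambda w_B\rangle_{4B}\lesssim\langle\tilde H\rangle_{4B}$, and Lemma 4 applies to $w-w_B$. So (S) applies to $F=|\Lambda w|$ if $\varepsilon$ is small. This proves (5) away from $\partial\Omega$.

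Near a boundary point, rotate and flatten the interface by a $W^{2,p}$ chart $\eta$ with $\nabla\eta(0)=I$. Write $w\circ\eta=N\tilde w$, and transform test fields likewise. On a small ball we obtain the flat equation with right side $\int\tilde H\cdot\Lambda\varphi+\int h\cdot\varphi$, where
$$|\tilde H|\le\varepsilon|\Lambda\tilde w|+C|H\circ\eta|+C|\nabla^2\eta||\tilde w|,\qquad|h|\lesssim|\nabla^2\eta|\,(|\nabla w|+|H|)\circ\eta .$$
Suppose $\Lambda w$ is bounded in $L^q$ locally, with $2\le q<p$. Choose $q_1\in(q,p]$ with $1/q_1>1/q+1/p-1/3$. By the Hölder and Sobolev inequalities, $|\nabla^2\eta||\tilde w|\in L^{q_1}$, and $h$ is the divergence of an $L^{q_1}$ function. The flat case then gives an $L^{q_1}$ bound on a smaller ball. Since $p>3$, finitely many steps lead from $2$ to $p$. This proves (5).

*Step 2: general $r$.* Let $w_e$ solve the problem with constant density $\rho_{\rm out}$. Mikhlin's theorem gives $\|(\mu\sqrt{\rho_{\rm out}}\,w_e,\nabla w_e)\|_Y\lesssim\|H\|_Y$.

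Take a ball $B\supset\overline\Omega$ and $\chi\in C_c^\infty(2B)$ equal to $1$ near $\overline B$. Set $\mathcal E\varphi=(1-\chi)\varphi+\mathcal B(\nabla\chi\cdot\varphi)$, where $\mathcal B$ is Bogovskii's operator on $2B\setminus\overline B$. For divergence-free $\varphi$, the field $\mathcal E\varphi$ is divergence-free and vanishes on $B$. Hence $\|\Lambda\mathcal Ew_e\|_Y\lesssim\|H\|_Y$, and
$$\int H\cdot\Lambda\varphi-\mathfrak a(\mathcal Ew_e,\varphi)=\int H\cdot\Lambda(\varphi-\mathcal E\varphi)+\mathfrak a(w_e,\mathcal E\varphi)-\mathfrak a(\mathcal Ew_e,\varphi).$$
The integrands cancel outside $2B$, so this functional is bounded by $C\|H\|_Y\|(\Lambda\varphi,\varphi)\|_{L^{p'}(2B)}$. By Hahn–Banach it equals $\int H'\cdot\Lambda\varphi+\int h\cdot\varphi$ with $H',h\in L^p(2B)$. Since $\nabla\Delta^{-1}h\in L^2\cap L^p$, Step 1 supplies the required correction to $\mathcal Ew_e$.

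*Uniqueness.* A homogeneous solution solves the constant-density problem with the bounded, compactly supported force $z(\rho_{\rm out}-\rho)w$. By the Fourier transform, $w\in L^6$ and $\Lambda w\in L^2$. Testing against $\bar w$ gives $w=0$.

The constants depend on $\Omega$ only through its diameter and the size and bounds of its charts. ∎

## 4. Local solutions and holomorphic dependence

In this section $\rho$ is a fixed density as in Proposition 5, and $T\le1$. Constants are independent of $T$ and uniform in the sense of that proposition. Define, with the natural norms,
$$\mathbb W=\{w\in\mathcal C^{3/4}_{\gamma+1/2}V:\operatorname{div}w=0,\ \sqrt\rho\,w_t\in\mathcal C^{1/4}_\gamma Y\},$$
$$\mathbb V=\{v\in\mathcal C^{3/4}_{\gamma+1/2}V:\nabla^2v\in\mathcal C^{1/4}_\gamma Y\}.$$

### The linear problem

**Lemma 6.** Let $f\in\mathcal C^{1/4}_\gamma Y$ and $F\in\mathcal C^{3/4}_{\gamma+1/2}Y$, and let $w_0\in D^s$ be divergence-free. There is a unique $w\in\mathbb W$ such that $\sqrt\rho(w(t)-w_0)\to0$ in $Y$ and, for all test fields,
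$$\int\rho w_t\cdot\varphi+\nabla w:\nabla\varphi=\int\sqrt\rho f\cdot\varphi+F:\nabla\varphi .\tag{6}$$
The solution operator is bounded.

*Proof.* The mollification $w^L(t)$ of $w_0$ at scale $\sqrt t$ satisfies
$$\|\partial_t^j(w^L-w_0)\|_Y+\sqrt t\,\|\partial_t^j\nabla w^L\|_Y\lesssim t^{s/2-j}\|w_0\|_{D^s}.$$
Subtracting it, we may assume $w_0=0$.

Let $K(z)$ be operator-valued and holomorphic on $\Sigma\cap\{|z|\ge1\}$, with $\|K(z)\|\lesssim|z|^{-b}$ and $b\in\{1/2,1\}$. Compute its inverse Laplace transform $k$ along the boundary of $\Sigma\cap\{|z|\ge2/t\}$. This gives $\|k^{(j)}(t)\|\lesssim t^{b-1-j}$ for $0<t\le2$. We claim that
$$k*{}:\mathcal C^\sigma_\beta\to\mathcal C^{\sigma+b}_{\beta+b}\quad\text{is bounded for }\beta>-1,\ \sigma\in\{1/4,3/4\}.\tag{7}$$
Rescale so that the output is evaluated on $[1/2,1]$. Split the input into an $L^1$ part supported in $(0,1/4]$ and a part that vanishes near $0$ and extends to $C^\sigma(\mathbb R)$. The first part meets only the smooth portion of $k$. For the second, truncate $k$ smoothly beyond $1$. Its dyadic pieces satisfy $\|k_n^{(j)}\|_{L^1}\lesssim2^{n(j-b)}$, so $k\in B^b_{1,\infty}(\mathbb R)$. Convolution with $k$ therefore maps $C^\sigma$ to $C^{\sigma+b}$, which proves (7).

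Extend $f,F$ with compact support in $[0,\infty)$ and take Laplace transforms in (6). The solution operators are holomorphic by the resolvent identity. By Proposition 5, their norms on $Y$ are $O(|z|^{-b})$, with $b$ as follows:

| | to $\sqrt\rho\,\hat w$ | to $\nabla\hat w$ |
|---|---|---|
| from $\hat f$ | $1$ | $1/2$ |
| from $\hat F$ | $1/2$ | $0$ |

Apply (7). When $b=0$, apply it to $K(z)/z$ and differentiate in time. We obtain a solution $w\in\mathbb W$ with $\sqrt\rho\,w\in\mathcal C^{5/4}_{s/2}Y$.

If $w$ has zero data, choose a cutoff $\chi(t)$ equal to $1$ on $[0,T']$ and to $0$ near $T$. Then $\chi w$ solves (6) on $(0,\infty)$ with $f=\chi'\sqrt\rho\,w$. By uniqueness in Proposition 5, it is given by the convolution formula. So it vanishes before $T'$, and $T'<T$ is arbitrary. ∎

### The Lagrangian Stokes operator

Let $M=\nabla\eta$ be complex, with $\|M-I\|_V$ small. Suppose that $U=(\nabla v,q)\in Y+V$ solves
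$$-\operatorname{div}(\nabla v\,G-qa)=Jf,\qquad a:\nabla v=0,\qquad f\in Y.\tag{8}$$
Move the variable coefficients to the right and invert the constant-coefficient Stokes system. This gives
$$U=Z_{-1}(Jf)+Z_0(e(M)U).$$
Here $Z_j$ are multipliers of degree $j$, and $e(M)\in V$ is holomorphic in $M$ with $e(I)=0$. The Neumann series converges both on $Y+V$ and on $V$. Hence
$$\nabla v=S(M)f,\tag{9}$$
where $S$ is bounded and holomorphic on a ball about $I$ in $I+V$, with values in $\mathcal L(Y,V)$.

Let $\mathbb P$ be the Leray projection. For real $\eta$, a change of variables gives
$$S(\nabla\eta)f=\Big(\big[\nabla(-\Delta)^{-1}\mathbb P(f\circ\eta^{-1})\big]\circ\eta\Big)\nabla\eta .$$
We use this formula to define $S(\nabla\eta)$ for all $\eta\in\mathcal G$. If $M_1=\nabla\eta_1$ with $\eta_1\in\mathcal G$, then
$$S(M)f=\Big(\big[S\big((MM_1^{-1})\circ\eta_1^{-1}\big)(f\circ\eta_1^{-1})\big]\circ\eta_1\Big)M_1 .$$
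So $S$ extends holomorphically to a ball about $M_1$. The radius and bound are uniform for $\eta_1$ in bounded subsets of $\mathcal G$.

### The nonlinear problem

Consider complex data $d=(\nu,\zeta,w_0)\in\mathbb C\times V^2\times D^s$ with $\operatorname{div}w_0=0$. Given $v\in\mathbb V$, put $\eta=\mathrm{id}+\zeta+\int_0^tv$ and $M=\nabla\eta$. We seek $w\in\mathbb W$ with $v=Nw$ and
$$\int\nu^{-1}\rho J\,(Nw)_t\cdot N\varphi+\nabla(Nw)G:\nabla(N\varphi)=0,\qquad\sqrt\rho(w(t)-w_0)\to0\text{ in }Y.\tag{10}$$

**Proposition 7.** For each $L$ there are $T,\varepsilon>0$ such that this problem has a solution $v=\mathsf v(d)$ whenever $|\nu-1|+\|\zeta\|_{V^2}<\varepsilon$ and $\|w_0\|_{D^s}<L$. The map $d\mapsto(v,\sqrt\rho\,v_t)\in\mathbb V\times\mathcal C^{1/4}_\gamma Y$ is bounded and holomorphic.

*Proof.* Fix $v$ with $\|v\|_{\mathbb V}<R$, and let $\varepsilon_1=\varepsilon+RT^{s/2}$ be small. Then $M-I=O(\varepsilon_1)$ in the Banach algebra $\mathcal C^{5/4}_0V$. So $J,N,G$ are holomorphic in $(v,d)$ and within $O(\varepsilon_1)$ of the identity.

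Equation (10) is (6) with
$$f=(I-\nu^{-1}JN^TN)\sqrt\rho\,w_t-\nu^{-1}\sqrt\rho\,JN^TN_tw,$$
$$F=\nabla w-N^T\nabla(Nw)G+\nabla\Delta^{-1}h,\qquad h_l=\sum_{i,j}(\nabla(Nw)G)_{ij}\partial_jN_{il}.$$
These have norm $O(\varepsilon_1\|w\|_{\mathbb W})$ in the spaces of Lemma 6. For $h$, use (3). For $N_tw$, use $N_t\in\mathcal C^{3/4}_{\gamma+1/2}Y$, $w\in\mathcal C^{3/4}_{\gamma+1/2}L^\infty$ and $2\gamma+1=\gamma+s/2$. The other terms contain a small multiplier.

A Neumann series therefore gives a unique solution $w$ of (10), holomorphic in $(v,d)$, with $\|w\|_{\mathbb W}\lesssim L$.

Put $\tilde v=Nw$, so that $a:\nabla\tilde v=0$. By de Rham's theorem,
$$N^T\big[\nu^{-1}\rho J\tilde v_t-\operatorname{div}(\nabla\tilde v\,G)\big]=-\nabla q .$$
By (3), the left side lies in $Y+\operatorname{div}Y$, so we may take $q\in Y+V$. Multiplying by $a=N^{-T}$ gives (8). Thus
$$\nabla\tilde v=-\nu^{-1}S(M)(\rho\tilde v_t)\in\mathcal C^{1/4}_\gamma V.$$
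It follows that $\|\tilde v\|_{\mathbb V}\le C_*L$, with $C_*$ independent of $R$.

Choose any $R\ge8C_*L$, and then $T$ and $\varepsilon$ small. By Cauchy's estimate, $v\mapsto\tilde v$ is a $\frac14$-contraction of the closed ball of radius $R/2$. Its fixed point is a uniform limit of holomorphic iterates, so it is holomorphic in $d$. ∎

**Local part of Theorem 1.** For real data with $\nu=1$, the map $\eta(t)$ is a diffeomorphism. By (8), $u=v\circ\eta^{-1}$ is then a regular solution. Its initial density and velocity are $\rho\circ\eta(0)^{-1}$ and $(N(0)w_0)\circ\eta(0)^{-1}$. The choice $d=(1,0,u_0)$ proves existence.

Conversely, for any regular solution, $w=a^Tv$ belongs to $\mathbb W$ and solves (10). Taking $R$ large and $T$ small proves uniqueness for short times. A regular solution restarted at $t_1>0$ is again regular, with velocity $u(t_1)\in V\subset D^s$. So uniqueness holds on the whole interval, and a maximal solution exists.

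The uniformity of the constants gives three further facts.

**Continuation.** The solution extends beyond a finite time $T_1$ if, for some $s'\in(0,1)$,
$$\int_{T_1/2}^{T_1}\|\nabla^2u\|_Y\,dt+\sup_{T_1/2<t<T_1}\|u(t)\|_{D^{s'}}<\infty .\tag{11}$$

**Relabelling.** Let $\phi-\mathrm{id}$ be small in $V^2$, with $\rho_0\circ\phi=\rho_0$. For $L$ large enough, uniqueness gives
$$v\circ\phi=\mathsf v\big(1,\ \phi-\mathrm{id},\ a(\nabla\phi)^T(u_0\circ\phi)\big)\quad\text{on }(0,T].\tag{12}$$

**Time analyticity.** Uniqueness also gives $v(\nu t)=\nu^{-1}\mathsf v(\nu,0,\nu u_0)(t)$ for real $\nu$ near $1$. The right side is holomorphic in $\nu$. Restarting shortly before any given time shows that
$$t\mapsto(v,\sqrt{\rho_0}\,v_t)\in V^2\times Y\quad\text{is real-analytic on }(0,T^*).$$
Suppose further that $T^*=\infty$, that $\{\psi_t\}$ is bounded in $\mathcal G$, and that $\sup_{t\ge1}\|u(t)\|_V<\infty$. Then the local existence time is uniform. So this map is holomorphic and bounded in a complex neighbourhood of $[1,\infty)$ of fixed width.

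## 5. Propagation at positive times

Fix $t_*\in[0,T^*)$ and put $\eta(t)=\psi_t\circ\psi_{t_*}^{-1}$ and $\rho=\rho(t_*)$. Let $X\in W^{2,p}$ be compactly supported and tangent to $\partial\Omega(t_*)$. Its flow $\phi_\lambda$ preserves $\rho$. Define
$$M(t,\lambda)=\nabla(\eta(t)\circ\phi_\lambda),\qquad f(t,\lambda)=-\rho\,\big(\eta_{tt}(t)\circ\phi_\lambda\big).$$
The momentum equation and the identity $\partial_\lambda(g\circ\phi_\lambda)=X\cdot\nabla(g\circ\phi_\lambda)$ give
$$\partial_tM=S(M)f,\qquad\partial_\lambda f=-\rho\,(\partial_t^2M)X .\tag{13}$$
The map $A\mapsto\rho AX$ is bounded from $V$ to $Y$; call its norm $b$. The second equation thus exchanges a tangential derivative for time derivatives, and it never divides by $\rho$.

Put
$$F_\alpha(t)=\sum_{i\ge0}\frac{\alpha^i}{i!}\|\rho_0\,\partial_t^{i+1}v(t)\|_Y .$$
By time analyticity, $F_\alpha$ is bounded on any compact subset of $(0,T^*)$ if $\alpha$ is small enough. We shall also use the condition

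**(U)** $T^*=\infty$, $\{\psi_t\}_{t\ge0}$ is bounded in $\mathcal G$, and $\int_1^\infty F_\alpha<\infty$ for some $\alpha>0$.

**Proposition 8.** Let $t_0\in(0,T^*)$ and $k\ge1$. Suppose $\lambda\mapsto M(t_0,\lambda)\in I+V$ is $C^k$ near $0$. Then the same holds at every $t\in(0,T^*)$.

If this is so for all $k$, and
$$\|\partial_\lambda^jM(t,0)\|_V\le C^jj!^\kappa\qquad(j\ge1)\tag{14}$$
holds at $t_0$, then (14) holds locally uniformly on $(0,T^*)$, with another $C$.

Under (U), the bounds are uniform on $[t_0,\infty)$, and $\partial_\lambda^jM(t,0)$ converges as $t\to\infty$ for $0\le j\le k$.

*Proof. Differentiability.* Let $\mathcal I\subset(0,T^*)$ be a compact interval containing $t_0$. We show by induction on $j\le k$ that $M-I$ is $C^j$ in $\lambda$ with values in $C^i(\mathcal I;V)$, for every $i$.

For $j=0$, this follows from time analyticity and the strong continuity of composition with $\phi_\lambda$. Suppose it holds for $j-1$. The second equation in (13) shows that $f$ is $C^j$ in $\lambda$ with values in every $C^i(\mathcal I;Y)$. The first is an ordinary differential equation with smooth right side on $\{\nabla\eta:\eta\in\mathcal G\}$, an open subset of the affine space of gradients in $I+V$. Its value at $t_0$ is $C^j$ in $\lambda$. Smooth dependence on initial data and parameters completes the induction.

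*Majorants.* For $n\le k$ and $\alpha,\beta>0$ set
$$[g]_n(t)=\sum_{i+j\le n}\frac{\alpha^i\beta^j}{(i+j)!^\kappa}\|\partial_t^i\partial_\lambda^jg(t,0)\| ,$$
taking $\kappa=1$ if (14) is not assumed. Let $[g]_n'$ be the same sum without the term $i=j=0$. Since $\binom i{i'}\binom j{j'}\le\binom{i+j}{i'+j'}$, Leibniz's rule makes $[\cdot]_n$ submultiplicative.

Let $\Phi$ be holomorphic and bounded by $K$ on the ball of radius $R$ about $g(t,0)$. Its $m$-th Taylor coefficient has multilinear norm at most $K(e/R)^m$. Therefore
$$[g]_n'\le R/(2e)\quad\Longrightarrow\quad[\Phi(g)]_n\le2K.\tag{15}$$

Work on $\mathcal I$, or on $[t_0,\infty)$ under (U). By (15), there are $c,C_1$, independent of $n,t,\alpha,\beta$, such that $[M]_n'\le c$ implies $[\partial_tM]_n\le C_1[f]_n$. The second equation in (13) gives
$$[f]_n\le F_\alpha+\frac{b\beta}\alpha[\partial_tM]_n ,$$
since the term $(i,j)$ of $f$, for $j\ge1$, corresponds to the term $(i+1,j-1)$ of $\partial_tM$. Hence, provided $2C_1b\beta\le\alpha$,
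$$[M]_n'\le c\quad\Longrightarrow\quad[\partial_tM]_n\le2C_1F_\alpha .\tag{16}$$

At $t_0$ we have
$$[M]_n'\le\sum_{1\le j\le n}\frac{\beta^j}{j!^\kappa}\|\partial_\lambda^jM(t_0,0)\|_V+\alpha[\partial_tM]_{n-1}.$$
Choose $\alpha$ so that $2C_1\alpha F_\alpha(t_0)\le c/8$ and $F_\alpha$ is integrable on the time interval. Then choose $\beta$ so that $2C_1b\beta\le\alpha$ and the sum is at most $c/8$. Under (14), one $\beta$ works for all $n$. Induction on $n$ using (16) gives $[M]_n'(t_0)\le c/4$.

Split the time interval, on each side of $t_0$, into finitely many pieces on which $2C_1\int F_\alpha\le c/4$. The variation of $[M]_n'$ is at most $\int[\partial_tM]_n$. By (16) and continuity, $[M]_n'\le c/2$ on the first piece. Now halve both $\alpha$ and $\beta$. This restores the bound $c/4$, preserves $\beta/\alpha$, and does not increase $F_\alpha$. Repeat on the next piece.

After finitely many steps we have $\alpha,\beta>0$, independent of $n$, for which both inequalities in (16) hold on the whole interval. The first gives the asserted bounds. Under (U), the second gives convergence as $t\to\infty$. ∎

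The constants depend on $X$ only through $b$ and the bounds at $t_0$.

## 6. Regularity of the boundary

We now prove Theorem 3 and Theorem 2(i),(ii). We also prove (iii) assuming (U), which is verified in Section 7. Take $t_*=0$ for Theorem 2 and $t_*=t_0$ for Theorem 3. Let $\Gamma=\partial\Omega(t_*)$.

**Choice of fields.** Use $X_\theta=\chi\sum_i\theta_iX_i$ with $|\theta|\le1$, where $\chi$ is a cutoff equal to $1$ near $\Gamma$ and supported close to it. In the Sobolev case of Theorem 3, take $X_i=e_i\times\nabla g$ for a defining function $g$. For $X=X_\theta$, the product rule gives
$$\partial_X^j\mathrm{id}\in W^{2,p}\quad\text{and, in Theorem 2,}\quad\partial_X^ju_0\in W^{\delta,p}\qquad(1\le j\le k).\tag{17}$$
These functions have compact support. We have $\partial_\lambda(h\circ\phi_\lambda)=(\partial_Xh)\circ\phi_\lambda$, and composition with $\phi_\lambda$ is strongly continuous on both spaces. So $\phi_\lambda-\mathrm{id}$ is $C^k$ in $W^{2,p}$ and, in Theorem 2, $u_0\circ\phi_\lambda-u_0$ is $C^k$ in $W^{\delta,p}$.

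In the Gevrey case, take $g$ to be the signed distance to $\Gamma$, $X_i=e_i\times\nabla g$, and $\chi$ a function of $g$. Then $\partial_{X_i}\chi=0$, so
$$\partial_X^j=\chi^j\big((\theta\times\nabla g)\cdot\nabla\big)^j .$$
The norms in (17) are therefore at most $C^jj!^\kappa$, uniformly in $\theta$, even though $\chi$ is only smooth.

**The hypothesis of Proposition 8.** In Theorem 3, $M(t_0,\lambda)=\nabla\phi_\lambda$, so the hypothesis holds.

In Theorem 2, decrease $s$ if necessary so that $s\le\delta$. The data $d(\lambda)$ in (12), with $\phi=\phi_\lambda$, are then $C^k$ in $\lambda$. For $t\le T$,
$$M(t,\lambda)=\nabla\phi_\lambda+\int_0^t\nabla\mathsf v(d(\lambda)).$$
By Proposition 7 this is $C^k$ in $\lambda$, with bounds uniform on $[0,T]$. In the Gevrey case, (15) applied to $\Phi=\mathsf v$ gives (14). We take $t_0=T/2$.

The function $\eta(t)\circ\phi_\lambda-\eta(t)$ is supported in a fixed compact set. So Proposition 8 and Poincaré's inequality give, in both theorems,
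$$\partial_{X_\theta}^j\eta(t)\in W^{2,p}\qquad(1\le j\le k,\ 0<t<T^*).\tag{18}$$
In the Gevrey case the norms are at most $C^jj!^\kappa$, uniformly in $\theta$. Under (U), the bounds are uniform for $t\ge t_0$ and these functions converge as $t\to\infty$.

**Sobolev and smooth classes.** Write $\Gamma$ locally as a graph. Let $h$ be $\eta(t)|_\Gamma$ in this chart, and let $Z_\theta\in W^{k+1-1/p,p}$ represent $X_\theta$. The local space $\mathcal A=W^{2-1/p,p}$ is an algebra contained in $C^1$. Taking traces in (18) gives $h,\partial_{Z_\theta}^jh\in\mathcal A$.

Suppose $h\in W^{j+1-1/p,p}$ for some $1\le j\le k$; this holds for $j=1$. The difference
$$\partial_{Z_\theta}^jh-\nabla^jh[Z_\theta,\dots,Z_\theta]$$
involves only derivatives of $h$ and $Z_\theta$ of order at most $j-1$, so it belongs to $\mathcal A$. Near each point, two of the fields form a frame. Polarization in $\theta$ and inversion of the frame give $\nabla^jh\in\mathcal A$.

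By induction, $\eta(t)|_\Gamma$ is an embedding of class $W^{k+2-1/p,p}$. So $\Omega(t)$ is of class $W^{k+2,p}$. Taking every $k$ gives the $C^\infty$ case.

**Gevrey classes.** We already know that $\eta(t)|_\Gamma$ is smooth. For $x\in\Gamma$, the map $\theta\mapsto\exp(X_\theta)x$, $\theta\in T_x\Gamma$, is a $G^\kappa$ chart near $x$, uniformly in $x$. In this chart, the $j$-th derivative of $\eta(t)$ at $0$, evaluated on $(\theta,\dots,\theta)$, is $\partial_{X_\theta}^j\eta(t)(x)$. Polarization bounds the full derivative by $(eC)^jj!^\kappa$. Changing to a fixed finite atlas gives Gevrey bounds at every $x$, with uniform constants. So $\eta(t)|_\Gamma$ is a $G^\kappa$ embedding.

**The limit under (U).** By Proposition 8, $\nabla\psi_t$ converges in $I+V$. The maps $\psi_t$ are uniformly bi-Lipschitz and volume-preserving, so $\psi_t-\psi_t(0)$ converges to a volume-preserving diffeomorphism. The Sobolev argument above is a linear estimate for $h$ that uses finitely many $\theta$. Applied to differences, it gives convergence in $W^{k+2-1/p,p}(\Gamma)$. The uniform Gevrey bounds pass to the limit. This gives (iii).

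## 7. Global existence and condition (U)

A regular solution for $(r,p)$ is also regular for $(\bar r,\bar p)$ whenever $r\le\bar r<3<\bar p\le p$. It therefore suffices to verify (U) with the exponents $(5/2,p)$.

### Energy estimates

Let $r=2$. The symmetry $(\rho,u)(t)\mapsto(\rho/c,cu)(ct)$ lets us assume $\max\rho=1$. Put
$$E_1=\|\nabla u\|_2^2,\qquad E_2=\|\sqrt\rho\,u_t\|_2^2 .$$
The following computations are classical [CK, DM2]. For $t>0$ they are justified by time analyticity.

The Stokes estimate and $\|u\cdot\nabla u\|_2\lesssim E_1^{3/4}\|\nabla^2u\|_2^{1/2}$, together with (1) tested against $u_t$, give
$$\|\nabla^2u\|_2^2+\|\rho\dot u\|_2^2\lesssim E_2+E_1^3,\qquad E_1'+E_2\le CE_1^3 .\tag{19}$$
Differentiating (1) in time and testing against $u_t$ gives
$$\tfrac12E_2'+\|\nabla u_t\|_2^2=-\int\rho u\cdot\nabla\big(|u_t|^2+(u\cdot\nabla u)\cdot u_t\big)-\int\rho(u_t\cdot\nabla u)\cdot u_t .$$
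By the Hölder and Sobolev inequalities, the right side is at most
$$CE_1^{1/2}E_2^{1/4}\|\nabla u_t\|_2^{3/2}+CE_1\|\nabla^2u\|_2\|\nabla u_t\|_2 .$$
Consequently
$$E_2'+\|\nabla u_t\|_2^2\le CE_1^2(E_2+E_1^3).\tag{20}$$
We also have
$$\|\nabla^2u\|_6\lesssim\|\dot u\|_6\lesssim\|\nabla u_t\|_2+E_1^{1/4}\|\nabla^2u\|_2^{3/2}.\tag{21}$$

**If $T^*<\infty$, then $E_1$ is unbounded near $T^*$.** Suppose not. Then (19)–(21) give (11) with $\bar p=\min(p,6)$ in place of $p$, so the solution extends past $T^*$ for that exponent. By time analyticity, $\rho\dot u$ and $\nabla u$ are bounded in $L^2\cap L^\infty$ near $T^*$. The Stokes estimate now gives (11) for $p$, a contradiction.

### Proof of Theorem 1(a)

Let $\varepsilon=\|u_0\|_{\dot B^{1/2}_{2,\infty}}$ and $0<\tau<T^*$. Let $U$ be the mollification of $u_0$ at scale $\sqrt\tau$. Then
$$\|u_0-U\|_2\lesssim\varepsilon\tau^{1/4},\qquad\|\nabla U\|_2\lesssim\varepsilon\tau^{-1/4},\qquad\|\nabla U\|_3\lesssim\varepsilon\tau^{-1/2}.$$
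The quantity $E_0=\|\sqrt\rho(u-U)\|_2^2=\|\sqrt{\rho_0}(v-U\circ\psi_t)\|_2^2$ is continuous at $t=0$, and
$$\tfrac12E_0'+E_1=\int\nabla u:\nabla U-\int\rho(u\cdot\nabla U)\cdot(u-U).$$
Since $\|u\|_6^2\lesssim E_1$, this yields
$$E_0'+E_1\le C\varepsilon^2(\tau^{-1/2}+\tau^{-1}E_0).$$
By Gronwall's lemma, $\int_0^\tau E_1\lesssim\varepsilon^2\tau^{1/2}$. So $E_1(t_1)\lesssim\varepsilon^2\tau^{-1/2}$ for some $t_1\in(\tau/2,\tau)$. If $\varepsilon$ is below an absolute constant, (19) then gives $E_1(\tau)\lesssim\varepsilon^2\tau^{-1/2}$. Hence $T^*=\infty$. ∎

### Proof of Theorem 1(b)

Put $\sigma=3/r-1=2-2/\ell$. Since $s>\sigma$, we have $u_t,\nabla^2u\in L^\ell(0,t;Y)$ for $t<T^*$. Also $u_0\in\dot B^\sigma_{p,\ell}$, by Bernstein's inequality at low frequencies and the $D^s$ bound at high frequencies.

For $q\in\{r,p\}$ set
$$A_q(t)=\|(u_t,\nabla^2u)\|_{L^\ell(0,t;L^q)}+\sup_{[0,t]}\|u\|_{\dot B^\sigma_{q,\ell}} .$$
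The Gagliardo–Nirenberg inequality gives $\|u\cdot\nabla u\|_q\lesssim\|u\|_3\|\nabla^2u\|_q$, and $\|u\|_3\lesssim A_r$. Apply maximal regularity to
$$u_t-\Delta u+\nabla P=(1-\rho)u_t-\rho u\cdot\nabla u .$$
We obtain
$$A_q\le C\|u_0\|_{\dot B^\sigma_{q,\ell}}+C(|\rho_{\rm in}-1|+A_r)A_q .$$
By continuity $A_r$ stays small, and then $A_p$ stays bounded. Criterion (11), with $s'=\sigma$, gives $T^*=\infty$. ∎

### Verification of (U)

Call a function $g\ge0$ *fast* if $\int_1^\infty t^\varepsilon g\,dt<\infty$ for some $\varepsilon>0$.

**Lemma 9.** Let $g$ be Banach-valued, holomorphic and bounded in a neighbourhood of $[1,\infty)$ of fixed width. If $\|g\|$ is fast, then so is $\sum_i\alpha^i\|g^{(i)}\|/i!$ for small $\alpha$.

*Proof.* Let $m_n=\int_n^{n+1}\|g\|$ and fix $\vartheta<1$. All derivatives of $g$ are bounded on $[1,\infty)$, so interpolation gives $\sup_{[n,n+1]}\|g\|\lesssim m_n^\vartheta$. By the two-constants theorem, $\|g\|\lesssim m_n^{\vartheta^2}$ within distance $2\alpha$ of $[n,n+1]$, if $\alpha$ is small. By Cauchy's estimates, the series is $O(m_n^{\vartheta^2})$ on $[n,n+1]$. Finally, $\sum n^\varepsilon m_n<\infty$ implies $\sum n^{\varepsilon/2}m_n^{\vartheta^2}<\infty$ for $\vartheta$ close to $1$, by Hölder's inequality. ∎

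Assume the hypotheses of Theorem 2(iii). The energy identity gives $\int_0^\infty E_1<\infty$. For large $t$, choose $t_1\in(t/2,t)$ with $E_1(t_1)\lesssim1/t$. Integrating $E_1'/E_1^2\le CE_1$ from $t_1$ gives $E_1(t)\lesssim1/t$.

Next, (19) gives $\int_{t/2}^tE_2\lesssim1/t$. Starting from a time in $(t/2,t)$ where $E_2\lesssim t^{-2}$, we deduce from (20) that
$$E_2(t)+\int_t^{2t}\|\nabla u_t\|_2^2\lesssim t^{-2}.$$
By (19) and (21), $\|\rho\dot u\|_2\lesssim t^{-1}$ and $\int_t^{2t}\|\dot u\|_6\lesssim t^{-1/2}$. So $\|\dot u\|_6$ is fast, and so is $\|\rho\dot u\|_q$ for every $2<q\le6$.

First use the exponents $(5/2,\min(p,6))$. By the Stokes estimate, $\|\nabla^2u\|_Y$ is fast. Hence $\{\psi_t\}$ is bounded in $\mathcal G$ and $\|\nabla v\|_V$ is fast. Also $u$ is bounded in $V$ for $t\ge1$. By Section 4, $v$ is holomorphic and bounded in $V^2$ in a neighbourhood of $[1,\infty)$ of fixed width. Lemma 9 shows that $\|\nabla v_t\|_\infty$ is fast. Therefore
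$$\|\dot u\|_\infty\lesssim\|\dot u\|_6+\|\nabla\dot u\|_\infty$$
is fast. Moreover $\nabla u$ is bounded in $L^2\cap L^\infty$ for $t\ge1$.

Now use the exponents $(5/2,p)$. We have just shown that $\|\rho\dot u\|_Y$ is fast and that $u$ is bounded in $V$ for $t\ge1$. So $\{\psi_t\}$ is bounded in $\mathcal G$. By Section 4, $\rho_0v_t$ is holomorphic and bounded in $Y$ in a neighbourhood of $[1,\infty)$ of fixed width. Lemma 9 gives $\int_1^\infty F_\alpha<\infty$ for small $\alpha$. This is (U), and the proof of Theorem 2 is complete. ∎
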